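# A short proof of the Buyalo–Schroeder lower bound for hyperbolic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buyalo and Schroeder proved that $\operatorname{hypdim}X\ge\dim\partial X+1$ for every geodesic Gromov hyperbolic space $X$ with bounded growth at some scale and infinite boundary. We derive this from one estimate on Gromov products and one elementary lemma about covers of $Z\times[0,\infty)$. The growth hypothesis is used only to make $\partial X$ compact.

## 1. Introduction

We recall the definition from [BS1]. Let $N:(0,1)\to\mathbb N$ and $R:(0,1)\to[0,\infty)$ be functions. A metric space is *$(N,R)$-bounded* if, for all $\rho\in(0,1)$ and $r\ge R(\rho)$, every ball of radius $r$ contains at most $N(\rho)$ points that are $\rho r$-separated. A cover of a metric space $X$ is *uniformly $N$-bounded* if:

- **(U1)** there is one $R$ such that every member is $(N,R)$-bounded;
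- **(U2)** every finite union of members is $(N,R')$-bounded, where $R'$ may depend on the union.

The *hyperbolic dimension* $\operatorname{hypdim}X$ is the least $n$ such that, for every $L>0$, there is a cover of $X$ that has multiplicity at most $n+1$, has Lebesgue number at least $L$, and is uniformly $N$-bounded for some $N$. The condition on the Lebesgue number means that every open ball of radius $L$ lies in a member.

The space $X$ has *bounded growth at some scale* if there are $r_2>r_1>0$ such that every ball of radius $r_2$ is covered by a bounded number of balls of radius $r_1$.

**Theorem.** *Let $X$ be a geodesic Gromov hyperbolic space and let $Z\subset\partial X$ be an infinite compact set. Then $\operatorname{hypdim}X\ge\dim Z+1$.*

**Corollary.** *Let $X$ be a geodesic Gromov hyperbolic space with infinite boundary. If $X$ has bounded growth at some scale, or if $X$ is proper, then*
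$$\operatorname{hypdim}X\ge\dim\partial X+1 .$$

### Previous work

The bounded growth case of the Corollary is the main theorem of Buyalo and Schroeder [BS1, Theorem 1.1]; see also [BS2, Chapter 13]. I know of no proof other than theirs. My comparison and numbering refer to the arXiv text of [BS1]. I have not been able to compare with the journal text or the book chapter.

Short proofs are known for the weaker inequality in which $\operatorname{hypdim}$ is replaced by the asymptotic dimension. See Buyalo–Lebedeva [BL, Proposition 6.5], Guilbault–Moran [GM], and, for compact subsets of the boundary, Kopreski [K, Proposition 2.5]. In that setting the members of the cover are uniformly bounded, whereas the difficulty here is that they may be unbounded.

Hume, Mackay and Tessera [HMT] study covers whose members have uniformly polynomial growth. Their invariant $\operatorname{asdim}_{\rm poly}$ equals $n-1$ for $\mathbb H^n$, so polynomial growth alone cannot give the "$+1$".

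### What is new

The proof in [BS1] first moves to $\mathbb H^n$ by the Bonk–Schramm embedding theorem. It then controls the unbounded members of the cover through a chain of results:

- polynomial growth (Lemma 2.5);
- a CAT($-1$) estimate for an angle measure (Lemma 2.7);
- cut-quasi-convexity of roughly connected components (Proposition 2.8);
- finiteness of their boundaries at infinity (Proposition 2.10);
- finiteness of the number of unbounded components (Lemma 5.2).

We need neither the embedding theorem nor any of these results. Two observations replace them.

1. Apply the definition once, at a scale comparable to the distance $k$ from the base point. It shows that the part of an $(N,R)$-bounded set at distance about $k$ is seen in the boundary inside $M=N(1/3)$ exponentially small balls.
2. The centres of these balls form a point of the compact space $Z^M$. A limit of such points gives the finitely many directions that must be avoided. We never have to determine which members are unbounded or what they look like.

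The extension to proper spaces and to compact subsets of the boundary comes with the proof.

We keep the outer plan of [BS1]: discard finitely many directions, add up diameters of shadows, compress the radial coordinate, and use the dimension of a product with an interval. Compression by means of finitely many levels appears in [GM]. The map $p$ in Section 3 is the usual cone map, as in [BoS].

### Classical facts used

Besides the basic properties of the Gromov boundary recalled in Section 3, we use the following. Here $\dim$ is covering dimension.

- **(T1)** Every open cover $\{W_\alpha\}$ of a metric space can be shrunk to a locally finite open cover $\{W'_\alpha\}$ with $W'_\alpha\subset W_\alpha$ [M, §41].
- **(T2)** If a separable metric space is a countable union of closed sets of dimension at most $q$, then it has dimension at most $q$ [HW, Theorem III.2].
- **(T3)** If $Y$ is a nonempty compact metric space, then $\dim(Y\times[0,1])=\dim Y+1$ [H].

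Fact (T3) is also used in [BS1], and already in the asymptotic dimension arguments of [BL] and [GM].

## 2. A covering lemma

Let $Z$ be an infinite compact metric space. Fix an integer $M\ge1$ and numbers $\varepsilon_k>0$, for integers $k\ge0$, with $\sum_k\varepsilon_k<\infty$. For $W\subset Z\times[0,\infty)$ put
$$W[k]=\{z\in Z:\ (z,t)\in W\text{ for some }t\in[k,k+1]\}.$$
Call $W$ *thin at $k$* if $W[k]$ can be covered by $M$ open balls of radius $\varepsilon_k$. This property passes to subsets.

**Lemma.** *Let $\mathcal W$ be an open cover of $Z\times[0,\infty)$ of multiplicity at most $n+1$. Suppose that*

*(i) there is $k_0$ such that every member is thin at every $k\ge k_0$;*

*(ii) every finite union of members is thin at infinitely many $k$.*

*Then $\dim Z\le n-1$.*

**Proof.** By (T1) we may assume that $\mathcal W$ is locally finite.

*Step 1: choose levels.* We define integers $t_1<t_2<\cdots$, starting with $t_1=k_0$. Given $t_{j-1}$, only finitely many members meet the compact set $Z\times[0,t_{j-1}]$. By (ii), their union is thin at some $t_j>t_{j-1}$. Let $F_j\in Z^M$ list the centres of the corresponding balls; we also regard $F_j$ as a subset of $Z$. For $W\in\mathcal W$ and $i<j$ we then have
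$$W\text{ meets }Z\times\{t_i\}\ \text{ and }\ (z,t_j)\in W\quad\Longrightarrow\quad\operatorname{dist}(z,F_j)<\varepsilon_{t_j}.\tag{1}$$
Property (1) survives passing to a subsequence, so we may assume that $F_j$ converges to some $F\in Z^M$.

Let $Y\subset Z\setminus F$ be nonempty and compact. For all large $j$ we have $\operatorname{dist}(Y,F_j)\ge\varepsilon_{t_j}$. So by (1), for every sufficiently large $m$,
$$\text{each member of }\mathcal W\text{ meets at most one of the sets }Y\times\{t_i\},\quad i\ge m.\tag{2}$$

*Step 2: split the members into small pieces.* Fix such an $m$ and let $C=Y\times[t_m,t_{2m}]$. Identify $C$ with $Y\times[0,1]$ using a homeomorphism $h:[t_m,t_{2m}]\to[0,1]$ with $h(t_{m+i})=i/m$ for $0\le i\le m$. Let $W\in\mathcal W$.

Delete from $[t_m,t_{2m}]$ every $t_i$ for which $W$ misses $Y\times\{t_i\}$. By (2), at most one $t_i$ remains. Hence the projection of $W\cap C$ to $[t_m,t_{2m}]$ is covered by disjoint relatively open intervals $J$ with $\operatorname{diam}h(J)\le2/m$.

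By (i), applied for $t_m\le k<t_{2m}$, the projection of $W\cap C$ to $Z$ is covered by finitely many open balls whose diameters add up to at most
$$\eta_m=2M\sum_{k\ge t_m}\varepsilon_k .$$
Replacing two intersecting sets by their union does not increase the sum of the diameters. Repeating this, we cover the projection by disjoint open sets $G$ with $\operatorname{diam}G\le\eta_m$.

Thus $W\cap C$ is the disjoint union of the sets $W\cap C\cap(G\times J)$, which are open in $C$. Replace each $W$ by these pieces. The pieces of one member are disjoint, so the multiplicity is still at most $n+1$. We obtain an open cover of $Y\times[0,1]$ whose mesh in the maximum metric is at most $\max\{\eta_m,2/m\}$.

This tends to $0$ as $m\to\infty$. Since $Y\times[0,1]$ is compact, it follows that $\dim(Y\times[0,1])\le n$. By (T3), $\dim Y\le n-1$.

*Step 3: put $F$ back.* Since $Z$ is infinite, at least one such $Y$ exists, so $n-1\ge0$. The space $Z$ is the union of the finite set $F$ and the compact sets $\{z:\operatorname{dist}(z,F)\ge1/l\}$ for $l=1,2,\dots$. Each of these has dimension at most $n-1$. By (T2), $\dim Z\le n-1$. ∎

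## 3. Proofs of the Theorem and the Corollary

Let $X$ be a geodesic Gromov hyperbolic space with base point $o$. Write $|x|=|x-o|$ and $(x|y)=\frac12(|x|+|y|-|x-y|)$.

We recall the standard facts about the boundary, none of which requires $X$ to be proper; see [BS2, Chapter 2] or [BoS]. A point $\xi\in\partial X$ is represented by a sequence $(x_i)$ with $(x_i|x_j)\to\infty$. The Gromov product extends to $X\cup\partial X$, with $(x|\xi)\le|x|$ for $x\in X$, and $(x_i|\xi)\to\infty$ if $(x_i)$ represents $\xi$. For some $\delta\ge0$,
$$(u|w)\ge\min\{(u|v),(v|w)\}-\delta\qquad\text{for all }u,v,w\in X\cup\partial X.\tag{3}$$
The topology of $\partial X$ is given by a visual metric $d$. This means that, for some $a>0$ and $c\ge1$,
$$c^{-1}e^{-a(\xi|\zeta)}\le d(\xi,\zeta)\le c\,e^{-a(\xi|\zeta)}.$$

**The cone map.** Given $\xi\in\partial X$ and $t\ge0$, choose $v\in X$ with $(v|\xi)\ge t$, so that $|v|\ge t$. Let $p(\xi,t)$ be the point at distance $t$ from $o$ on a geodesic from $o$ to $v$. Then $(p(\xi,t)|v)=t$, and (3) gives $(p(\xi,t)|\xi)\ge t-\delta$.

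Let $x=p(\xi,s)$, $y=p(\zeta,t)$ and $\mu=\min\{s,t,(\xi|\zeta)\}$. Applying (3) along the chain $x,\xi,\zeta,y$ gives $(x|y)\ge\mu-3\delta$. Conversely, $(x|y)\le\min\{s,t\}$, so applying (3) along $\xi,x,y,\zeta$ gives $(\xi|\zeta)\ge(x|y)-3\delta$. Hence $|(x|y)-\mu|\le3\delta$, that is,
$$s+t-2\mu-6\delta\ \le\ |x-y|\ \le\ s+t-2\mu+6\delta .$$
Put $\varepsilon_k=2c\,e^{a(3\delta-k/2)}$, a summable sequence. The upper and lower bounds give, respectively:

- **(A)** If $(\xi|\zeta)>s$ and $|s-t|<1$, then $|x-y|<6\delta+1$. So $p$ maps a neighbourhood of $(\xi,s)$ into the open ball of radius $6\delta+1$ about $p(\xi,s)$.
- **(B)** If $s,t\ge k$ and $|x-y|\le k$, then $(\xi|\zeta)\ge k/2-3\delta$, and so $d(\xi,\zeta)<\varepsilon_k$.

**Proof of the Theorem.** We may assume that $n=\operatorname{hypdim}X$ is finite. Take a uniformly $N$-bounded cover $\mathcal U$ of $X$ with multiplicity at most $n+1$ and Lebesgue number at least $6\delta+1$. Restrict $p$ to $Z\times[0,\infty)$. By (A), the interiors of the sets $p^{-1}(U)$, $U\in\mathcal U$, form an open cover $\mathcal W$ of $Z\times[0,\infty)$. Its multiplicity is at most $n+1$.

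Put $M=N(1/3)$. We claim that if $A\subset X$ is $(N,R)$-bounded, then $p^{-1}(A)$ is thin at every $k\ge\max\{3,R(1/3)\}$.

Let $\xi_1,\dots,\xi_l\in p^{-1}(A)[k]$ have pairwise distances at least $\varepsilon_k$. Choose $s_i\in[k,k+1]$ with $x_i=p(\xi_i,s_i)\in A$. By (B) and the triangle inequality,
$$k<|x_i-x_j|\le2k+2<3k\qquad(i\ne j).$$
So the $x_i$ are $k$-separated and lie in a ball of $A$ of radius $3k$. The definition, with $\rho=1/3$ and $r=3k$, gives $l\le M$. When $l$ is maximal, the open $\varepsilon_k$-balls about the $\xi_i$ cover $p^{-1}(A)[k]$. This proves the claim.

By the claim, (U1) gives hypothesis (i) of the Lemma for $\mathcal W$, and (U2) gives hypothesis (ii). Hence $\dim Z\le n-1$. ∎

**Proof of the Corollary.** It suffices to show that $\partial X$ is compact. This is well known, and we include the argument for completeness.

First, there is $r_1>0$ such that every bounded subset of $X$ is covered by finitely many $r_1$-balls. This is clear if $X$ is proper. In the bounded growth case, suppose that finitely many $r_1$-balls cover $B(o,t)$. Since $X$ is geodesic, the concentric $r_2$-balls cover $B(o,t+r_2-r_1)$. Hence so do finitely many $r_1$-balls, and the assertion follows by induction from $t=r_1$.

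For an integer $k\ge2r_1$, cover $\{x:|x|=k\}$ by finitely many $r_1$-balls $D$. The sets $\{\xi:p(\xi,k)\in D\}$ cover $\partial X$, and by (B) they have diameter at most $\varepsilon_k$. So $\partial X$ is totally bounded.

Finally, let $(\xi_i)$ be a Cauchy sequence in $\partial X$ and put $x_i=p(\xi_i,i)$. Then $(x_i|x_j)\ge\min\{i,j,(\xi_i|\xi_j)\}-3\delta\to\infty$, so $(x_i)$ represents a point $\xi\in\partial X$. By (3), $(\xi_i|\xi)\ge\min\{i-\delta,(x_i|\xi)\}-\delta\to\infty$. Thus $\partial X$ is complete, and hence compact. ∎

## 4. Other forms of the definition

We used the second of the three definitions in [BS1]. Their equivalence is not needed to obtain the bound for the other two. A cover as in the first definition is already a cover of the kind used here. The third definition provides a $\lambda$-Lipschitz map to a uniform $n$-dimensional polyhedron, with $\lambda$ arbitrarily small. The preimages of the open stars then have multiplicity at most $n+1$ and Lebesgue number at least $1/((n+1)\lambda)$, because every point has a barycentric coordinate at least $1/(n+1)$.

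Later accounts (see [BS2] and [NR]) replace $(N,R)$-bounded sets by *large scale doubling* sets. There $N$ and $R$ are numbers, and for $r\ge R$ the part of the set in any ball of radius $2r$ is covered by $N$ balls of radius $r$. Our proof applies with $M=N^3$. Indeed, once $3k/8\ge R$, the points $x_i$ in the claim lie in $N^3$ balls of radius $3k/8$, and each such ball contains at most one of them.
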